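# The counting conjecture for high-girth Steiner triple systems is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glock, Kühn, Lo and Osthus conjectured a Poisson-type formula for the number of Steiner triple systems of order $n$ and girth greater than $g$. Kwan, Sah, Sawhney and Simkin proved it as a lower bound, and Kwan and Pham recently proved it for $g=6$. We disprove it for every sufficiently large $g$, by a factor at least $\exp(g^{(1-o(1))g}n^2)$. We also prove that the conjectured upper bound does hold for quasirandom systems. Consequently, a uniformly random Steiner triple system of large girth is not quasirandom.

## 1. Introduction

A Steiner triple system of order $n$ is a family of triples on $[n]$ covering every pair exactly once. Throughout, $n\equiv1,3\pmod 6$ and $N=n(n-1)/6$. A system has *girth greater than $g$* if, for $4\le j\le g$, no $j-2$ of its triples span at most $j$ vertices. Let $S_g(n)$ be the number of such systems.

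For a family $H$ of triples, put $\delta(H)=v(H)-|H|$, where $v(H)=|V(H)|$ is the number of vertices covered. Call $H$ *linear* if no two of its triples share a pair, and *sparse* if every subfamily with at least two triples has $\delta\ge3$. An *Erdős configuration* is a linear family that is not sparse, but all of whose proper subfamilies are sparse. A system has girth greater than $g$ exactly when it contains no Erdős configuration on at most $g$ vertices. Let $\mathcal E_j$ be the set of Erdős configurations with vertex set $[j]$, and put
$$a_j=\frac{6|\mathcal E_j|}{j!},\qquad A_g=\sum_{j=6}^g a_j .$$
In the notation of [KSSS], $a_j=\mathrm{erd}_j/(j-2)!$.

**Conjecture** (Glock, Kühn, Lo and Osthus [GKLO]; see also [KSSS, §1.3]). For every fixed $g$,
$$S_g(n)=\big(ne^{-2-A_g+o(1)}\big)^N.$$

### Previous results

There are $(ne^{-2+o(1)})^N$ Steiner triple systems in total, by Linial and Luria [LL] and Keevash [Ke]. A random triple system of the same density has about $A_gN$ forbidden configurations on average, so the conjecture predicts a Poisson probability of having none.

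Kwan, Sah, Sawhney and Simkin [KSSS] proved Erdős's conjecture that $S_g(n)>0$ for large $n$. They also proved the conjectured lower bound, and stated their belief that it is best possible. Kwan and Pham [KP] proved the matching upper bound for $g=6$, a case also conjectured by Bohman and Warnke [BW]. To our knowledge, the conjecture was open for every $g\ge7$, and the lower bound of [KSSS] had not been improved for any $g$.

### New results

**Theorem 1.** There are absolute constants $c>0$ and $g_0$ such that, for every $g\ge g_0$ and all sufficiently large $n$,
$$S_g(n)\ge\big(n\exp(-2-A_g+(cg)^g)\big)^N .$$

For a finite set $\Omega$ with the uniform probability measure and a symmetric function $f:\Omega^3\to\mathbb R$, write
$$d(H,f)=\mathbb E_{x\in\Omega^{V(H)}}\prod_{uvw\in H}f(x_u,x_v,x_w).$$
A *kernel* is a symmetric $W:\Omega^3\to(0,\infty)$ with $\mathbb E_zW(x,y,z)=1$ for all $x,y$. Define
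$$\Psi_g(W)=\int W\log W+\sum_{j=6}^g\frac6{j!}\sum_{F\in\mathcal E_j}d(F,W).$$

**Theorem 2.** For every $g\ge6$ and every kernel $W$, we have $S_g(n)\ge(ne^{-2-\Psi_g(W)-o(1)})^N$.

The constant kernel gives $\Psi_g(1)=A_g$. We deduce Theorem 1 by finding a better kernel.

Call a system *$\varepsilon$-quasirandom* if, for all $V_1,V_2,V_3\subseteq[n]$, the number of $(x,y,z)\in V_1\times V_2\times V_3$ forming one of its triples is within $\varepsilon n^2$ of $|V_1||V_2||V_3|/n$.

**Theorem 3.** For every $g\ge6$ and $\eta>0$ there is $\varepsilon>0$ such that, for large $n$, at most $(ne^{-2-A_g+\eta})^N$ systems of girth greater than $g$ are $\varepsilon$-quasirandom.

Theorems 1 and 3 give the following.

**Corollary 4.** For every $g\ge g_0$ there is $\varepsilon>0$ such that a uniformly random system of girth greater than $g$ is $\varepsilon$-quasirandom with probability $e^{-\Omega(n^2)}$.

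We do not determine the smallest $g$ for which the conjecture fails, or the true constant in the exponent for large $g$.

### Method

Our problem lies in a critical regime like that of Jenssen, Perkins, Potukuchi and Simkin [JPPS1], and our proofs have a parallel in their work. At the critical density, an element appears with probability equal to its activity times $e^{-\Lambda}$, where $\Lambda$ is the expected number of structures blocking it. For triangle-free graphs this is their fixed-point equation $b=ce^{-b^2}$. Integrating this local relation along a path gives the global count.

For Theorem 2 we prescribe non-uniform marginals, and run a random process whose activities compensate for blocking. For Theorem 3 we prove that blocking is Poisson, and integrate. For independent sets in hypergraphs, related variational formulas appear in [KP, JPPS2], and [JPPS2] uses a process guided by belief propagation.

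The better kernel exploits the $3\times3$ grid, which Conlon, Lee and Versteegen [CLV] showed is not Sidorenko. Conlon, Lee and Sidorenko [CLS] used such failures to improve random constructions for Turán problems.

## 2. Preliminaries

From now on, *configuration* means an Erdős configuration on at most $g$ vertices. We write $H+T$ and $H-T$ for adding and deleting a triple. "Wvhp" means with probability $1-n^{-\omega(1)}$.

Deleting a triple increases $\delta$ by at most one, and does not increase it if the triple has a vertex of degree one. Hence every configuration $F$ has $\delta(F)=2$ and minimum degree at least two. A given triple in $[n]$ lies in $(1+o(1))(j-2)a_jn^{j-3}$ configurations on $j$ vertices.

**Lemma 5.** Let $F,F_1,F_2$ be configurations and $R$ a family of triples.

(a) If $F\cap R\neq\emptyset$, then $\delta(R\cup F)\le\delta(R)$. The inequality is strict if $F\not\subseteq R$ and $|V(F)\cap V(R)|\ge4$.

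(b) Suppose $F_1\ne F_2$, $F_1\cap R\ne\emptyset$, $F_1\cap F_2\not\subseteq R$ and $|F_2\cap(F_1\cup R)|\ge2$. Then $\delta(R\cup F_1\cup F_2)<\delta(R)$.

*Proof.* Part (a) follows from the identity
$$\delta(R\cup F)-\delta(R)=2-|V(F)\cap V(R)|+|F\cap R|$$
and the sparseness of proper subfamilies of $F$.

For (b), add $F_1$ and then $F_2$ to $R$. If neither step decreases $\delta$, then $V(F_1)\cap V(R)$ is a single triple $T\in F_1\cap R$, and $F_2\subseteq F_1\cup R$. The families $H=F_2\setminus R$ and $H'=F_2\cap R$ are nonempty, and neither equals $\{T\}$; for $H'$ this holds because $F_2\not\subseteq F_1$. Their vertex sets meet only inside $T$. Since $F_2$ has minimum degree at least two, neither family is a single triple. Thus $\delta(F_2)\ge\delta(H)+\delta(H')-3\ge3$, a contradiction. ∎

We use the following known results.

**Refined absorbers** (Delcourt and Postle [DP1], the Refined Omni-Absorber Theorem for triangles). There is a constant $C$ with the following property. If $X\subseteq K_n$ and $\sqrt n\log n\le\Delta(X)\le n/C$, then there are a graph $X'\subseteq K_n\setminus X$ with $\Delta(X')\le C\Delta(X)$ and a family $\mathcal K$ of triangles of $X\cup X'$ such that:

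- every edge lies in at most $C$ members of $\mathcal K$;
- whenever $L\subseteq X$ has all degrees even and $3\mid e(L)$, some subfamily of $\mathcal K$ decomposes $L\cup X'$.

**Local lemma** (see [HSS]). Suppose each bad event is determined by at most $g$ of a collection of independent variables. Suppose that, uniformly over the variables, the probabilities of the bad events involving a given variable sum to $o(1)$. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of any event determined by $k$ variables by at most $2^k$.

**Freedman's inequality** (for continuous time, see [SW, Appendix B]). A martingale starting at zero, with jumps of size at most $b$ and predictable quadratic variation at most $V$, ever reaches absolute value $a$ with probability at most $2\exp(-a^2/(2V+2ab))$.

**Lemma 6.** Let $Z$ be a sum of nonnegative terms, each determined by $O(1)$ of a collection of independent variables. Suppose that, for every fixed $k$, its conditional expectation given any values of any $k$ variables is $O_k(\mu)$. Then for every fixed $\eta>0$, wvhp $Z\le n^\eta\mu$. This remains true after conditioning as in the local lemma.

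*Proof.* Expand $Z^k$, and sum over each factor conditionally on the variables in the preceding factors. This gives $\mathbb EZ^k=O_k(\mu^k)$. The local lemma conditioning costs a factor $O_k(1)$ in each term. Apply Markov's inequality with $k$ arbitrarily large. ∎

## 3. Beating the constant kernel

The following proposition and Theorem 2 imply Theorem 1. Implicit constants in this section are absolute.

**Proposition 7.** For all large $g$ there is a kernel $W$ with $\Psi_g(W)\le A_g-g^ge^{-O(g)}$.

A nonempty sparse family $H$ of minimum degree at least two satisfies $3|H|\ge2v(H)\ge2|H|+6$, so $|H|\ge6$. If $|H|=6$, then every degree is two, and $H$ is dual to a simple cubic graph on six vertices. There are two possibilities:
$$\mathsf{Grid}=\{123,456,789,147,258,369\},$$
$$\mathsf{Prism}=\{xab,\ ybc,\ zca,\ xa'b',\ yb'c',\ zc'a'\}.$$

**Lemma 8.** There are a finite set $\Omega$ and a symmetric $f_0:\Omega^3\to[-1,1]$ such that $\mathbb E_zf_0(x,y,z)=0$ for all $x,y$, and
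$$d(\mathsf{Grid},f_0)=-180\cdot162^{-6},\qquad d(\mathsf{Prism},f_0)=162\cdot162^{-6}.$$

*Proof.* Consider the 27 axis-parallel lines of $[3]^3$. Give sign $\sigma=-1$ to the lines
$$(1,1,*),\quad(2,2,*),\quad(3,*,1),\quad(*,3,2),$$
and sign $+1$ to the others. Eight of the nine axis-parallel planes contain exactly one negative line, and the ninth contains none. Let $\Omega=\{\pm1\}^{[3]^3}$ and
$$f_0(x,y,z)=\frac1{162}\sum_{(a,b,c)}\sigma(\{a,b,c\})\,x_ay_bz_c,$$
where the sum is over the 162 orderings of lines.

If every degree of $H$ is two, then $162^{|H|}d(H,f_0)$ counts the maps $V(H)\to[3]^3$ that send each triple onto a line, weighted by the product of the signs. To count these maps, note that three distinct pairwise collinear points lie on one line.

For the prism, the images of $a,b,c$ lie on one line, and they determine the whole map, whose image is that line. The total is $6\cdot27=162$.

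For the grid, let $p_{ij}$ be the image of the vertex in row $i$ and column $j$. Suppose some row and some column have the same image. After permuting, they are the first row and column, with $p_{21}=p_{12}$ and $p_{31}=p_{13}$. Then $p_{23}$ and $p_{32}$ lie on the same line, and hence so does the whole image. These maps are the 12 Latin squares of order three on each line, and each has weight $+1$.

Otherwise, for $i,j>1$, the point $p_{ij}$ is the unique point other than $p_{11}$ collinear with both $p_{i1}$ and $p_{1j}$. The map is then one of the 72 isomorphisms onto a plane. The total is $12\cdot27+72(1-8)=-180$. ∎

Define
$$\alpha=\sum_{j=6}^g\frac6{j!}\sum_{F\in\mathcal E_j}\#\{\text{grids in }F\}.$$
Both $\alpha$ and the corresponding sum for prisms are at most $g^6A_g$.

**Lemma 9.** For large $g$, we have $A_g\le g^ge^{O(g)}$ and $\alpha\ge g^ge^{-O(g)}$.

*Proof.* The first bound follows from $|\mathcal E_j|\le j^{3j}/(j-2)!$.

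For the second, start with the grid on $[9]$. For $10\le v\le g$, add $T_v=\{v,v-1,b_v\}$, where $b_{10}=2$ and
$$b_v\in[v-3]\setminus\{1,5,b_{v-1}\}\qquad(v\ge11).$$
Finally add $T_0=\{1,5,g\}$. The resulting family $F$ is linear and has $\delta(F)=2$. We check that its proper subfamilies are sparse.

A subfamily of the grid with $r$ rows and $s$ columns has $\delta=2r+2s-rs$. So the grid is sparse, and $\delta=3$ only for $(r,s)=(1,1)$ or $(3,3)$. Each $T_v$ introduces a new vertex, so $F-T_0$ is sparse.

Suppose $J\subseteq F$ has $|J|\ge2$ and $\delta(J)\le2$. Then $T_0\in J$, and $J'=J-T_0$ has $\delta(J')=3$ and covers $1,5,g$. The grid part $J_0$ of $J'$ covers $1$ and $5$, so it has at least two triples and $\delta(J_0)\ge3$. Add the other triples $T_v$ of $J'$ in increasing order. Each introduces $v$, so none can introduce another vertex, and $\delta(J_0)=3$. It follows successively that $T_g,T_{g-1},\dots,T_{10}\in J'$ and that $9\in V(J_0)$. One row and one column cannot cover $1,5,9$. Hence $J_0$ is the whole grid and $J=F$. Thus $F\in\mathcal E_g$.

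There are at least $\prod_{v=11}^g(v-6)=g^ge^{-O(g)}$ choices of $(b_v)$. A given member of $\mathcal E_g$ has at most $3g\cdot2^g\cdot8!$ relabellings of this form. Indeed, once $T_0$ and the vertex $g$ are chosen, each $T_v$, in decreasing order, is the only remaining triple through $v$, and there are two choices for $v-1$. Hence at least $g!\,g^ge^{-O(g)}$ members of $\mathcal E_g$ contain a grid. ∎

*Proof of Proposition 7.* Let $k$ be the least odd positive integer with $(10/9)^k\ge2g^6A_g/\alpha$. By Lemma 9, $k=O(g)$. Let $f=f_0^{\otimes k}$, defined on $\Omega^k$. Densities multiply under tensor products, so
$$d(\mathsf{Grid},f)=-s,\qquad d(\mathsf{Prism},f)=(9/10)^ks,\qquad\text{where } e^{-O(g)}\le s\le1.$$
Put $\lambda=\alpha s/(8g^7A_g)$ and $W=1+\lambda f$. Then $e^{-O(g)}\le\lambda\le1/(8g)$. Thus $W$ is a kernel and $\int W\log W\le1$.

Expand $d(F,W)=\sum_{H\subseteq F}\lambda^{|H|}d(H,f)$. A term vanishes if $H$ has a vertex of degree one. The other terms contribute to $\Psi_g(W)$ as follows.

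- The terms $H=\emptyset$ contribute $A_g$.
- The terms $H=F$ with $|F|\le6$ contribute at most $A_8$.
- Grids and prisms together contribute at most $-\lambda^6\alpha s/2$, by the choice of $k$.
- The terms with $|H|\ge7$ contribute at most $2A_g(g\lambda)^7=\lambda^6\alpha s/4$.

Therefore $\Psi_g(W)\le A_g+A_8+1-\lambda^6\alpha s/4$. Since $\lambda^6\alpha s\ge g^ge^{-O(g)}$, the proposition follows. ∎

## 4. Proof of Theorem 2

Fix $g$ and $W$. Let $D=D(g,W)$ be a large constant, chosen in §4.3, and set
$$\gamma=\frac1{100(D+g)},\qquad\tau=n^{-3\gamma},\qquad p=\frac1{n\tau^4},\qquad\kappa=n^{-1/2}.$$

### 4.1 The absorber

Following [KSSS, DP2], we replace each absorbing triangle by a randomly embedded "booster". We use a booster whose two decompositions have no small dense subfamily even when taken together.

**Lemma 10.** There is a finite simplicial triangulation of a closed surface, with faces properly coloured black and white, in which every nonempty family $H$ of at most $2g$ faces has $\delta(H)\ge2$. If moreover $H$ is linear and $|H|\ge2$, then $\delta(H)\ge3$.

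*Proof.* Properly two-colour the regular tiling of the hyperbolic plane with $2k>24g+6$ triangles at each vertex. Its colour-preserving symmetry group acts cocompactly. This group is finitely generated and linear, hence residually finite by Mal'cev's theorem. Only finitely many conjugacy classes contain an element that moves some vertex by graph distance at most $20g$. Take the quotient by a finite-index normal subgroup avoiding all these classes except the identity. Every connected family of at most $2g$ faces then lifts isomorphically to the plane.

A cycle of length $\ell\le6g$ in the tiling, enclosing $i$ vertices, bounds a triangulated disc with $3i+2\ell-3$ edges. Thus $2ki\le6i+4\ell$, which forces $i=0$. The graph formed by the edges of $H$ is therefore outerplanar, so it has a vertex of degree two. This vertex lies in only one face of $H$, and deleting that face does not increase $\delta$. Repeat until one face remains, or two faces in the linear case. ∎

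Fix a black face as the *root*. The *booster* consists of all other faces. Its white faces decompose the whole edge set of the triangulation, and its black faces decompose the set of non-root edges.

By Chernoff's bound, there is a graph $X\subseteq K_n$ with $\Delta(X)=\Theta(n^{1-\gamma})$ in which every two vertices have at least $n^{1-2\gamma}/2$ common neighbours. Take $X'$ and $\mathcal K$ from the refined absorber theorem, and put $Y=X\cup X'$.

For each $K\in\mathcal K$ we will choose a copy $\mathcal B_K$ of the booster with root $K$ and with no non-root edge in $Y$. Put $\mathcal B=\bigcup_K\mathcal B_K$. Let $G$ be the graph of pairs lying neither in $Y$ nor in a triple of $\mathcal B$.

A triple $T$ is *blocked* if $F-T\subseteq\mathcal B$ for some configuration $F\ni T$. An unblocked triple is *main* if its three pairs lie in $G$. It is *reserve* if one pair lies in $G$ and two lie in $X$.

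For a set $M$ of triples, put $\pi(J)=p^{|J\setminus(\mathcal B\cup M)|}$. Call $M$ *tame* if all the following sums are at most $\kappa$. Here $F,F_1,F_2$ range over configurations in $[n]$.

- **(C1)** For a triple $T$ and a vertex $x\notin T$: the sum of $p\,\pi(F\setminus\{T,T'\})$ over $F\ni T$ with $x\in V(F)$, and $T'\in F-T$.
- **(C2)** For triples $T_1,T_2$, possibly equal: the sum of $p\,\pi((F_1\cup F_2)\setminus\{T_1,T_2,T'\})$ over $F_i\ni T_i$ with $(T_1,F_1)\ne(T_2,F_2)$, and $T'\in(F_1\cap F_2)\setminus\{T_1,T_2\}$.
- **(C3)** For a triple $T$: the sum of $p^2\pi((F_1\cup F_2)\setminus\{T,T',T''\})$ over $F_1\ni T$, $F_2\ne F_1$, and distinct $T',T''\in(F_1\cap F_2)-T$.

Subsets of tame sets are tame.

**Lemma 11.** The boosters can be chosen so that their non-root edges are all distinct, $\mathcal B$ contains no configuration, and the following hold.

1. The complement of $G$ has maximum degree at most $n^{1-\gamma/2}$.
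2. Every $e\in G$ lies in $(1-o(1))n$ main triples and at least $n^{1-2\gamma}/3$ reserve triples.
3. Uniformly over main and reserve triples $T$, we have $\sum_{F\ni T,\ F\cap\mathcal B\ne\emptyset}n^{1-|F\setminus\mathcal B|}=o(1)$.
4. A set $M^+$ containing each triple independently with probability $p$ is wvhp tame.

*Proof.* Choose the embeddings independently and uniformly. The requirement of avoiding $Y$ excludes only a $o(1)$ fraction of embeddings. Let $\beta(T)$ be the number of boosters containing $T$, and write $\beta(H)=\prod_{T\in H}\beta(T)$.

*Two expectation bounds.* Let $1\le|H|<2g$. Split $\sum_K\mathbb P(H\subseteq\mathcal B_K)$ according to $\rho=|K\cap V(H)|$. For $\rho=0,1,2,3$, the number of choices of $K$ is respectively $O(n^{2-\gamma})$, $O(n^{1-\gamma})$, $O(1)$, $O(1)$. Each probability is $O(n^{\rho-v(H)})$. Apply Lemma 10 to $H$, or to $H+K$ when $\rho=3$. Every case contributes $O(n^{-|H|})$. We gain a further factor $n^{-\gamma}$ if $\rho\le1$, or if $\rho=2$ and $H$ is linear with $|H|\ge2$. Summing over partitions of $H$ among distinct boosters gives
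$$\mathbb E\beta(H)=O(n^{-|H|}).\tag{1}$$

Moreover, for every triple $T\notin\mathcal K$,
$$\sum_{F\ni T}\ \sum_{\emptyset\ne H\subseteq F-T}n^{1-|F|+|H|}\,\mathbb E\beta(H)=O(n^{-\gamma}).\tag{2}$$
To see this, first consider those $F$ for which $V(F)$ contains an edge of $Y$ not inside $T$. They form an $O(n^{-\gamma})$ fraction of the configurations of each size through $T$, so (1) suffices for them. For any other $F$, a part of $H$ with $\rho\ge2$ has those root vertices in $T$. Then $\rho=2$, since $T\notin\mathcal K$. The part has at least two triples, since $F$ is linear. So every part gains a factor $n^{-\gamma}$, proving (2).

*The local lemma.* One type of bad event is that two given boosters share a non-root edge. The other is that a given set of boosters supplies a configuration, partitioned into one nonempty part from each. A single booster contains no configuration, by Lemma 10.

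Fix $K$ and condition on $\mathcal B_K$. A given pair outside $Y$ lies in $O(n^{-\gamma})$ other boosters in expectation. No triple of $\mathcal B_K$ lies in $\mathcal K$, so configurations taking one triple from $\mathcal B_K$ contribute $O(n^{-\gamma})$, by (2). Those taking a part $R$ with $|R|\ge2$ contribute $O(n^{2-\delta(R)})=O(1/n)$, by (1). Thus the local lemma applies. Condition on no bad event occurring.

*Properties 1–4.* We apply Lemma 6, which requires bounds on expectations in the product measure with boundedly many variables fixed. The boosters contain $O(n^{1-\gamma})$ edges at a given vertex in expectation, which gives property 1.

For property 3, bound the sum by the expression in (2) without the expectation, restricted to $H\ne F-T$. Suppose the fixed boosters supply a nonempty part $H_0$ of $H$. Then $H_0+T$ is a proper subfamily of $F$, so these terms contribute $O(n^{2-\delta(H_0+T)})=O(1/n)$. The remaining terms contribute $O(n^{-\gamma})$.

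For property 2, fix a pair $e\notin Y$. Let $Z$ be either $[n]\setminus e$ or the common $X$-neighbourhood of $e$. Sum $\beta(F-T)$ over $T=e\cup\{z\}$ with $z\in Z$, and over $F\ni T$. Terms using no fixed booster contribute $O(|Z|n^{-\gamma})$. If the fixed boosters supply $H_0\ne\emptyset$, then $|V(H_0)\cup e|\ge|H_0|+3$, so these terms contribute $O(1)$. Hence wvhp only $o(|Z|)$ of these triples are blocked.

For property 4, include the indicators of $M^+$ among the independent variables, and use
$$\pi(J)\le\prod_{T\in J}\big(p+\beta(T)+\mathbf 1_{T\in M^+}\big).$$
Expand the product. In a term of (C1)–(C3), let $U$ be $F$ or $F_1\cup F_2$. Let $R\subseteq U$ consist of the prescribed triples ($T$, or $T_1,T_2$) and those supplied by fixed variables. There are $O(1)$ possibilities for $R$, and it contains neither $T'$ nor $T''$.

We claim that the number of free vertices is at most $|U\setminus R|-1$. For (C1), this holds because $|V(R)\cup\{x\}|\ge|R|+3$. For (C2) and (C3), it is Lemma 5(b), or Lemma 5(a) when $F_1=F_2$. By (1), each conditional expectation is therefore $O(n^{-1}(np)^{2g})=O(n^{-3/4})$. So $M^+$ is wvhp tame under the joint law of $\mathcal B$ and $M^+$. By Markov's inequality, almost every choice of $\mathcal B$ has property 4. ∎

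Fix such boosters. A *conflict* is a set $F\setminus\mathcal B$, with $F$ a configuration, that consists of main and reserve triples. Every conflict is linear and has at least two triples.

Suppose a linear, conflict-free family of main and reserve triples covers $G$. Then it extends to a Steiner triple system of girth greater than $g$. Indeed, $X'$ and the non-root booster edges have triangle decompositions, so the uncovered graph $L\subseteq X$ satisfies the divisibility conditions. Decompose $L\cup X'$ using $\mathcal K$. Take the white faces of $\mathcal B_K$ in place of each $K$ that is used, and the black faces of $\mathcal B_K$ for every other $K$. All added triples lie in $\mathcal B$, so no configuration appears. None of them is main.

### 4.2 The process

Partition $[n]$ equitably into classes indexed by the ground set of $W$. Let $W(T)$ be the value of $W$ on the classes of the vertices of $T$. There are weights on the main triples satisfying
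$$w(T)=\frac{W(T)+o(1)}n,\qquad\sum_{\text{main }T\supset e}w(T)=1\quad\text{for all }e\in G.\tag{3}$$

To obtain them, start with $W(T)/n$, for which all pair sums are $1+o(1)$, and use the gadget of [BGKLMO]. In a 5-set containing $e$, give a triple weight $-1/6$ if it meets $e$ in exactly one vertex, and weight $1/3$ otherwise. The pair sum is one at $e$ and zero elsewhere. Correct the error at $e$ using the average of this gadget over the $(1-o(1))\binom n3$ such 5-sets whose triples are all main. In total, each weight changes by $o(1/n)$.

Give reserve triples weight $w(T)=1/n$. Let $k(T)\in\{1,3\}$ be the number of pairs of $T$ in $G$. Put
$$\Lambda_t(T)=\sum_{Q}t^{|Q|-1}\prod_{T'\in Q-T}w(T'),$$
summed over conflicts $Q\ni T$ for which $Q-T$ consists of main triples. By Lemma 11(3), this is bounded for $t\le1$ by a constant depending only on $g$ and $W$.

We grow a set $M_t$ of main triples for $0\le t\le1-\tau$, starting from $M_0=\emptyset$. A main or reserve triple $T$ is *available* if none of its pairs is covered by $M_t$, and $M_t+T$ contains no conflict. Define its activity by
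$$y_t(T)=w(T)\,(1-t)^{-k(T)}e^{\Lambda_t(T)}\,\mathbf 1[T\text{ is available}].$$
Each main triple is added at rate $y_t(T)$. Reserve triples are never added during the process.

We always have $y_t(T)\le p$. So the process can be coupled to lie inside $M^+$, and wvhp it stays tame.

### 4.3 Tracking the process

We track two kinds of quantities, called *tests*. Each test $Z$ has a target $z$.

*Pair tests.* For $e\in G$, take $Z(t)=(1-t)\sum_{T\supset e}y_t(T)$, summed either over main triples or over reserve triples. The target is $z(t)=Z(0)$. The test is active until $e$ is covered.

*Conflict tests.* For a main or reserve triple $T$, and integers $r,s\ge0$ with $r+s\ge1$, take
$$Z_{T,r,s}(t)=\sum_Q\ \prod_{T'\in Q\setminus(M_t+T)}y_t(T').$$
The sum is over conflicts $Q\ni T$ for which $Q\setminus(M_t+T)$ has $r$ reserve and $s$ main triples. The target is
$$z_{T,r,s}(t)=\sum_{j\ge s}\binom jst^{j-s}Z_{T,r,j}(0).$$
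The test is active until $T$ is added. Note that $z'_{T,r,s}=(s+1)z_{T,r,s+1}$ and $z_{T,0,1}(t)=\Lambda'_t(T)$.

All targets are bounded in terms of $g$ and $W$. When a test becomes inactive, we freeze $Z-z$ at its value immediately before that move.

**Lemma 12.** Wvhp, throughout the process, every active test satisfies
$$|Z(t)-z(t)|\le\xi(t):=n^{-1/5}(1-t)^{-D},$$
and every vertex lies in $(1+o(1))(1-t)n$ uncovered edges of $G$.

*Proof.* Note that $\xi(t)\le n^{-1/10}$. Stop when a test first violates its bound or $M_t$ ceases to be tame. All estimates below apply before this time.

*Killing rates.* Adding $T^*$ *kills* an available triple $T$ if it makes $T$ unavailable. This happens if they share a pair, or if $Q\setminus M_t=\{T,T^*\}$ for some conflict $Q$. For a linear family $J$ of at most $g$ available triples, the total rate of moves killing a member of $J$ is
$$\sum_{T\in J}\Big(\frac{k(T)}{1-t}+\Lambda_t'(T)\Big)+O\Big(\frac{\xi(t)}{1-t}\Big).\tag{4}$$

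Indeed, by (3), the pair tests and the tests $Z_{T,0,1}$ give (4) when each move is counted once for each reason that it kills. The overcount is at most a sum over pairs of distinct reasons. Two pairs lie in at most one triple, which contributes at most $p$. A pair $e$ and a conflict through $T$ contribute at most $\kappa$ by (C1), since linearity forces $e\not\subset T$. Two conflicts contribute $O(\kappa)$ by (C2).

The main term of (4) is exactly the logarithmic derivative of $\prod_{T\in J}y_t(T)$ between moves.

*Drifts.* For a pair test at $e$, the moves covering $e$ are omitted because of freezing. They have total rate $(1+O(\xi))/(1-t)$, and their omission is compensated by the factor $1-t$ in the test. So the drift is $O(\xi/(1-t))$.

For a conflict test, (4) shows that the growth and loss of existing terms cancel up to $O(\xi/(1-t))$. Omitting the move that adds $T$ changes this by $O(p)$. A new term arises when one of the $s+1$ main triples in a term of $Z_{T,r,s+1}$ is added without killing another triple of that term. By (C3), these moves contribute $(s+1)Z_{T,r,s+1}-O(\kappa)$ to the drift.

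Thus, for every test, $Z-z$ has drift at most $C_1\xi(t)/(1-t)$ in absolute value, where $C_1$ depends only on $g$ and $W$. Choose $D\ge2C_1$. The accumulated drift up to time $t$ is then at most $\xi(t)/2$.

*Jumps.* Every possible move $T^*$ that leaves a test active changes it by $O(\kappa)$.

For a pair test at $e$, the triples sharing a pair with $T^*$ contribute $O(p)$. Those killed through conflicts are bounded by (C1), applied to $T^*$ and a vertex of $e\setminus T^*$.

For a conflict test at $T$, we have $T^*\ne T$. New terms are bounded by (C2) with $(T_1,T_2)=(T,T^*)$ and $F_1=F_2$. Terms lost through a shared pair are bounded by (C1), since that pair is not inside $T$. Terms lost through a conflict are bounded by (C2) with $(T_1,T_2)=(T,T^*)$.

The drift calculation also shows that the sum, over moves, of the rate times the absolute jump is $O(1/(1-t))$. So the martingale part of a test has predictable quadratic variation $O(\kappa\log n)$. By Freedman's inequality, it wvhp stays below $n^{-1/5}/3$ in absolute value. There are polynomially many nonzero tests, so wvhp we never stop.

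Finally, let $\deg_t(x)$ be the uncovered degree of $x$ in $G$. Each uncovered edge is covered at rate $(1+O(\xi))/(1-t)$. Hence $\deg_t(x)/(n(1-t))$ has drift $O(\xi\tau^{-2})=o(1)$. Its jumps are $O(1/(n\tau))$, and its predictable quadratic variation is $O(1/(n\tau^3))$. Freedman's inequality completes the proof. ∎

### 4.4 Completion

Suppose the conclusions of Lemma 12 hold. Write $M=M_{1-\tau}$ and $y=y_{1-\tau}$. By Lemma 11(2) and the reserve pair test, the reserve triples through any uncovered $e\in G$ have total activity at least $n^{-2\gamma}/(4\tau)=n^\gamma/4$.

Independently for each such $e$, choose one of these triples with probability proportional to $y$. A triple $T$ is chosen with probability at most
$$4n^{-\gamma}y(T)=O(n^{2\gamma-1}).$$
The bad events are that two chosen triples share a pair of $X$, or that some chosen triples complete a conflict together with $M$. Since the chosen triples are available, the latter requires at least two of them.

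Condition on the choice $T$ for one edge. Only $O(\tau n)$ other candidate triples share a pair of $X$ with $T$, by the degree bound. So the first type contributes $O(\tau n^{2\gamma})=o(1)$. The second type contributes at most
$$\sum_{r\ge1}(4n^{-\gamma})^rZ_{T,r,0}(1-\tau)=o(1).$$
The local lemma and §4.1 now give a Steiner triple system of girth greater than $g$ whose set of main triples is exactly $M$.

### 4.5 Counting the outcomes

Let $T_i$ be the triples added, at times $t_i$, and put
$$\Sigma=\sum_i\log\big(ny_{t_i-}(T_i)\big).$$
For a main triple $T$, (4) shows that $y_t(T)/w(T)$ has drift $O(\xi\tau^{-4})=o(1)$ before the stopping time in Lemma 12. Its drift is always polynomially bounded, and wvhp we never stop. Hence $\mathbb Ey_t(T)=(1+o(1))w(T)$, uniformly in $t$ and $T$. It follows that
$$\mathbb E\Sigma=\sum_{T\text{ main}}w(T)\int_0^1\big(\log(nw(T))-3\log(1-t)+\Lambda_t(T)\big)\,dt+o(N).$$

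The first two terms give $N(\int W\log W+3+o(1))$. The third equals $\sum_Q\prod_{T\in Q}w(T)$, summed over conflicts consisting of main triples. By Lemma 11(3), conflicts that are not entire configurations contribute $o(N)$. Almost all triples are main, so the others contribute
$$\sum_{j=6}^g\binom njn^{2-j}\sum_{F\in\mathcal E_j}d(F,W)+o(N).$$
Therefore $\mathbb E\Sigma=(\Psi_g(W)+3+o(1))N$.

Fix $\eta>0$. Call a trajectory *good* if it satisfies the conclusions of Lemma 12 and $\Sigma\le(\Psi_g(W)+3+\eta)N$. Since $W$ is strictly positive, we always have $\Sigma\ge-O(N)$. By Markov's inequality, the probability of a good trajectory is therefore bounded away from zero.

On a good trajectory, the pair tests and the degree bound show that the total rate $\sum_{T\text{ main}}y_t(T)$ is always $(1+o(1))N$. Also $|M|=N-O(n^{2-\gamma/2})$, so $n^{|M|}=n^Ne^{o(N)}$. For a given final set $M$, a trajectory is a point of $[0,1-\tau]^M$. The probability density of a good one is
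$$\prod_iy_{t_i-}(T_i)\cdot\exp\Big(-\int_0^{1-\tau}\sum_{T\text{ main}}y_t(T)\,dt\Big)\le n^{-N}e^{(\Psi_g(W)+2+\eta+o(1))N}.$$
The cube has volume at most one. Hence good trajectories produce at least $(ne^{-2-\Psi_g(W)-\eta-o(1)})^N$ different sets $M$. By §4.4, these extend to different systems. As $\eta$ was arbitrary, Theorem 2 follows, and with it Theorem 1. ∎

## 5. Proof of Theorem 3

It suffices to consider, along a sequence of values of $n$, families $\mathcal F$ of $o(1)$-quasirandom systems of girth greater than $g$, and to show that
$$\log|\mathcal F|\le N(\log n-2-A_g+o(1)).$$
We may assume $|\mathcal F|\ge(ne^{-2-A_g})^N$.

Choose $S\in\mathcal F$ uniformly, and list its triples in uniformly random order $T_1,\dots,T_N$. Relative to $N$ independent uniform triples, this sequence has density at most $e^{CN}$, where $C=A_g+3$. With $\mathrm H$ denoting entropy, put
$$h_i=\log\binom n3-\mathrm H(T_{i+1}\mid T_1,\dots,T_i).$$
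These numbers are nonnegative, and nondecreasing by exchangeability. Their sum is at most $CN$, and
$$\sum_{i<N}h_i=N(\log n+1+o(1))-\log|\mathcal F|.\tag{5}$$

Write $\operatorname{inj}(H,S)$ for the number of injective maps $V(H)\to[n]$ sending $H$ into $S$. The next lemma combines conditioning on a small sample, as in [KS], with the deletion method of [RR].

**Lemma 13.** Fix $r$. There is a subsystem $S'\subseteq S$, determined by $S$, such that for every $H$ with $|H|\le r$:

- $\operatorname{inj}(H,S')\le n^{\delta(H)}\log n$;
- if $H$ is sparse, then $\mathbb E\operatorname{inj}(H,S')=(1+o(1))n^{\delta(H)}$.

*Proof.* **Coupling with an independent sample.** We have $h_i\le2C$ for $i\le N/2$. Among the integers $\lfloor N/(\log n)^k\rfloor$ with $1\le k\le\log\log n$, there are therefore two consecutive ones, $a<a+b$, with $h_{a+b}-h_a=o(1)$. Note that $a=o(N)$ and $q:=b/N=n^{-o(1)}$.

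Let $\mu_i$ be the conditional law of $T_{i+1}$ given $T_1,\dots,T_i$, and put $\mu=\mu_a$. For $a\le i<a+b$, exchangeability gives
$$\mathbb E\,\mathrm{KL}(\mu_i\|\mu)=h_i-h_a=o(1).$$
Apply Pinsker's inequality and successive maximal couplings. We obtain triples $T'_{a+1},\dots,T'_{a+b}$ that, given $T_1,\dots,T_a$, are independent with law $\mu$. They differ from the corresponding $T_i$ in $o(b)$ places in expectation.

**Densities in the independent sample.** Define $U(x,y,z)=n^3\mu(\{x,y,z\})/6$ on $[n]^3$, with value zero when coordinates repeat. The law $\mu$ is a mixture of uniform distributions on members of $\mathcal F$ with $a$ triples removed. Hence, uniformly,
$$\|U-1\|_\square=o(1),\qquad\text{where }\ \|f\|_\square=\max_{V_1,V_2,V_3}\Big|\int_{V_1\times V_2\times V_3}f\Big|.$$
Let $\omega\to\infty$ sufficiently slowly, and put $U'=U\mathbf 1_{U\le\omega}$. Since $\mathbb E\int U\log U=h_a+o(1)=O(1)$, we have $\mathbb E\int U'=1-o(1)$.

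The weak regularity lemma [FK] gives an equitable partition of $[n]$, with a number of parts bounded in terms of $\omega$, such that the function $U''$ obtained by averaging $U'$ on products of parts satisfies $\|U'-U''\|_\square\le e^{-\omega}$. Since $U'\le U$ and $\omega$ grows slowly, $U''\le1+o(1)$ pointwise.

For linear $J$, replacing one factor at a time gives
$$|d(J,U')-d(J,U'')|\le|J|\,\omega^{|J|}e^{-\omega},$$
because every other factor involves at most one variable of the factor being replaced. Thus, for every fixed linear $J$,
$$d(J,U')\le1+o(1),\qquad\mathbb E\,d(J,U')=1+o(1).\tag{6}$$

Call an index $i\in(a,a+b]$ *faulty* if $T_i\ne T'_i$ or $U(T'_i)>\omega$. The expected number of faulty indices is $o(b)$. Choose $L\to\infty$, with $L\le\log n$, so slowly that this expectation is $o(b/L)$.

**Deletion.** A *copy* of $J$ in a sequence of triples is an injective map $V(J)\to[n]$, together with distinct indices at which the images of its triples occur. In $N$ independent uniform triples, the expected number of $k$-tuples of index-disjoint copies is at most $(2n^{\delta(J)})^k$.

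If every deletion of at most $|J|k$ indices leaves more than $Ln^{\delta(J)}$ copies, then there are at least $(Ln^{\delta(J)})^k$ such tuples. This has probability at most $(2/L)^k$. For $k=\lfloor N/\sqrt{\log L}\rfloor$, that probability is $o(e^{-CN})$.

Consequently, with probability $1-o(1)$, we can delete $o(N)$ triples from $S$ to obtain $S'$ with
$$\operatorname{inj}(J,S')\le Ln^{\delta(J)}\qquad\text{whenever }|J|\le2r.\tag{7}$$
If this is impossible, set $S'=\emptyset$. This proves the first assertion.

**Comparison.** Let $H$ be sparse and put $m=q^{|H|}n^{\delta(H)}$. Within $(a,a+b]$, let $P$ be the subsequence of those $T_i$ lying in $S'$, and let $P'$ be the subsequence of those $T_i'$ with $U(T_i')\le\omega$. The expected number of copies of $H$ in $P$ is $(1+o(1))q^{|H|}\mathbb E\operatorname{inj}(H,S')$. In $P'$ it is $(1+o(1))m$, by (6).

Let $d_i$ and $d_i'$ count the copies using index $i$ in $P$ and $P'$. If two copies share $s\ge1$ indices and $u$ vertices, then sparseness gives $u-s\ge3$ unless $(s,u)=(1,3)$. Pairs with $u-s\ge3$ have expected number at most $n^{2\delta(H)-3+o(1)}=o(m^2/b)$ in either sequence. In the remaining case their union is linear. So (7) and (6) give, respectively,
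$$\mathbb E\sum_id_i^2=O(Lm^2/b),\qquad\mathbb E\sum_i(d_i')^2=O(m^2/b).$$

Delete the faulty indices from both sequences, and also delete from $P'$ the indices with $T_i\notin S'$. The sequences now coincide. In expectation we have deleted $o(b/L)$ indices from $P$ and $o(b)$ from $P'$. By Cauchy–Schwarz, each sequence loses $o(m)$ copies in expectation. This proves the second assertion. ∎

Generate the random order of $S$ by giving its triples independent uniform times in $[0,1]$. Let $S_t$ consist of the triples with time at most $t$. Fix $t\in(0,1)$, and let $T$ be an independent uniformly random triple. Define
$$B=\#\{\text{configurations }F\ni T:\ F-T\subseteq S'\cap S_t\},\qquad\Lambda(t)=\sum_{j=6}^g(j-2)a_jt^{j-3}.$$
We claim that, for $k\le r/g$, the $k$th factorial moment of $B$ tends to $\Lambda(t)^k$.

Consider distinct configurations $F_1,\dots,F_k$ through $T$, and put $H=\bigcup_i(F_i-T)$. Note that $T\subseteq V(H)$. If two of them share a vertex outside $T$, then Lemma 5(a) gives $\delta(H)\le2$. By Lemma 13, these tuples contribute $O(n^2\log n)/\binom n3=o(1)$.

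Otherwise $H$ is sparse. To check this, take a subfamily $J=\bigcup_iJ_i$, with $J_i\subseteq F_i-T$. We may assume that at least two parts are nonempty. Then
$$\delta(J)=|V(J)\cap T|+\sum_{i:J_i\ne\emptyset}\big(\delta(J_i+T)-2\big).$$
Each summand is at least one, unless $J_i=F_i-T$, in which case it is zero and $T\subseteq V(J)$. This gives $\delta(J)\ge3$ when $V(J)$ meets $T$. If it does not, the parts are vertex-disjoint and $\delta(J)\ge4$.

By Lemma 13, these tuples contribute asymptotically what they would if $S'$ contained each triple independently with probability $1/n$. That contribution is $\Lambda(t)^k+o(1)$, proving the claim. Since $r$ is arbitrary, the Bonferroni inequalities show that $T$ completes no configuration with $S_t$ with probability at most $e^{-\Lambda(t)}+o(1)$.

If $T\notin S$, then three distinct triples of $S$ cover its pairs. By linearity, none of them lies in a configuration with $T$. Given $S$ and $T$, their absence from $S_t$ is therefore independent of the preceding event. So the probability that $T$ is a legal next triple after $S_t$ is at most
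$$(1-t)^3e^{-\Lambda(t)}+o(1).$$

For fixed $t'>t$ and $i\ge t'N$, we have $S_t\subseteq\{T_1,\dots,T_i\}$ with probability $1-o(1)$. Conditional entropy is at most the logarithm of the expected number of legal choices, so
$$h_i\ge-3\log(1-t)+\Lambda(t)-o(1).$$
Now $\int_0^1\Lambda(t)\,dt=A_g$. Fatou's lemma gives $\sum_ih_i\ge(3+A_g-o(1))N$, and (5) completes the proof. ∎
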